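# Lossy Source Coding beyond the Shannon Lower Bound: The Hyperbolic Secant Source

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider lossy compression of a memoryless source with a density under quadratic distortion. To our knowledge, the Gaussian has been the only such source whose rate-distortion function is known explicitly at all distortions. Two questions are studied: 1) whether a non-Gaussian source can be solved over the whole range; 2) which sources have, like the Gaussian, an optimal error that is independent of the reconstruction at every distortion. We answer the first by giving the rate-distortion function of the hyperbolic secant source in closed form. Its Shannon lower bound is never tight, and its optimal reconstruction is always supported on a lattice. For the second, we prove that the Gaussian and the hyperbolic secant are the only such sources with a density and finite variance.

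## I. INTRODUCTION

Every lossy compression system is measured against the rate-distortion function of its source. For a real memoryless source $X$ under quadratic distortion, this function is

$$R(D)=\inf\{I(X;\hat X): E[(X-\hat X)^2]\le D\}. \tag{1}$$

Shannon [1] evaluated (1) for the Gaussian source, and proved the lower bound

$$R(D)\ge R_{\rm SLB}(D)\triangleq h(X)-\tfrac12\ln(2\pi eD). \tag{2}$$

The bound is tight exactly when $X$ is the sum of some random variable and an independent Gaussian of variance $D$. For a non-Gaussian source, this fails on an interval of distortions. On that interval one has to optimize over the positions and weights of an unknown number of reconstruction points, which is normally done numerically.

In this work, we exhibit a non-Gaussian source for which this optimization has an explicit solution at every distortion. We also show that the structure behind the solution singles out this source. Table I compares it with the known cases.

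### A. Overview of Problem Setting and Contribution

*1) The Hyperbolic Secant Source:* Let $X$ have density $\frac1{2\sigma}\operatorname{sech}\frac{\pi x}{2\sigma}$, whose variance is $\sigma^2$. We express $R(D)$ through a single theta function. The optimal test channel has the form $X=\hat X+N$, where $\hat X$ lies on a lattice and $N$ is non-Gaussian and independent of $\hat X$. We construct it by writing $X$ as a series of exponential variables and rounding each of them. The matching converse replaces the constant dual variable behind (2) by a periodic one.

*2) Sources with an Additive Backward Channel:* Next, we ask for which sources the optimal error can be independent of the reconstruction. Our answers are as follows.

- *For any source with a density and finite variance, other than the hyperbolic secant, independence forces tightness of (2), apart from countably many distortions.*
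- *Among these sources, independence at all distortions holds only for the Gaussian and the hyperbolic secant.*

| | Gaussian [1] | Gaussian component of variance $D_0$ [2], [4] | Hyperbolic secant (this work) |
|---|---|---|---|
| range of the explicit solution | all $D$ | $D\le D_0$ | all $D$ |
| (2) is tight on that range | yes | yes | nowhere |
| optimal reconstruction | Gaussian | has a density for $D<D_0$ | lattice |
| optimal error | Gaussian | Gaussian | non-Gaussian |

TABLE I. Explicit solutions of (1) for sources with a density.

### B. Related Work

The optimality conditions for (1) are due to Berger [2] and Csiszár [3]. Tightness of (2) was studied by Gerrish and Schultheiss [4]. Its asymptotic tightness as $D\to0$ was established under general conditions by Linder and Zamir [5] and Koch [6]. Yang et al. [7] use the tight segment of Gaussian convolutions as a test case for numerical methods. Closed forms are available for various other distortion measures, for example absolute error [8] and absolute-log distortion [9]; see also the recent study [10].

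Where (2) is not tight, the known results under quadratic distortion are mainly structural. Fix [11] and Rose [12] studied the discreteness of the optimal reconstruction, and Rose described its evolution through a sequence of phase transitions. Dytso et al. [13] studied its support for generalized Gaussian sources. The same optimization arises in the theory of rational inattention [14]. These works do not give $R(D)$ explicitly, and its values are usually computed by Blahut's algorithm [15] or its relatives.

We borrow several classical tools. The representation of the hyperbolic secant law by exponential variables can be found in [16]. The integer and fractional parts of an exponential variable are independent, and decompositions of this kind were used for source coding in [17]. The integral in Lemma 3 is a case of one of Ramanujan's [18]. A link between the hyperbolic secant and the Gaussian through theta functions was found by Janssen and Strohmer [19] in the theory of Gabor frames.

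*Optimality Conditions* [2], [3]: Let $X$ have density $p$ and finite variance $\sigma^2$. For $\lambda>0$ and a probability measure $Q$ on $\mathbb R$, put $Z_Q(x)=\int e^{-\lambda(x-a)^2}Q(da)$ and

$$J(\lambda)=\inf_{P_{\hat X|X}}\ \big\{I(X;\hat X)+\lambda E[(X-\hat X)^2]\big\}. \tag{3}$$

A minimizer of (3) attains (1) at its own distortion. We will meet joint laws of the form

$$P_{X,\hat X}(dx,da)=\nu(x)\,e^{-\lambda(x-a)^2}\,dx\,Q(da), \tag{4}$$

where $Q$ is the law of $\hat X$. The next two lemmas are standard. Appendices A and B prove them in the form that we need.

*Lemma 1 (sufficient condition):* Suppose that $(X,\hat X)$ has the law (4), and that

$$F(a)\triangleq\int\nu(x)e^{-\lambda(x-a)^2}dx\le1\quad\text{for all } a\in\mathbb R.$$

Then $(X,\hat X)$ minimizes (3), and $J(\lambda)=-E[\ln Z_Q(X)]$.

*Lemma 2 (necessary condition):* Suppose that $(X,\hat X)$ attains $R(D)$, where $0<D<\sigma^2$. Then its distortion equals $D$, and $E[X|\hat X]=\hat X$. Moreover, for some $\lambda>0$, called a *slope* of $D$, the pair minimizes (3) and has the law (4) with $\nu=p/Z_Q$. For each $\lambda$ there is at most one minimizing joint law, so distinct distortions have distinct slopes.

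### C. Organization

Section II contains the definitions and the theta function identities that we use. Section III solves the hyperbolic secant source and derives some consequences. Section IV characterizes the sources with an additive backward channel. The lemmas are proved in the appendices.

*Notation:* Logarithms are natural, $h(\cdot)$ is differential entropy, and $D_{KL}$ is relative entropy. The letter $i$ is the imaginary unit. The *divisor* of a meromorphic function assigns to each point the order of its zero there, with poles counted negatively.

## II. PROBLEM SETTING

### A. Sources and Test Channels

Throughout, the source has a density $p$ and a finite variance $\sigma^2$. Since $R(D)=0$ for $D\ge\sigma^2$, we consider only $0<D<\sigma^2$.

*Definition 1:* The source is *hyperbolic secant* if, after a translation, its density is

$$p(x)=\frac1{2\sigma}\operatorname{sech}\frac{\pi x}{2\sigma}. \tag{5}$$

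*Definition 2:* A distortion $D$ is *additive* for the source if some pair $(X,\hat X)$ attaining $R(D)$ has its error $N=X-\hat X$ independent of $\hat X$.

### B. Theta Functions

For $s>0$ and $z\in\mathbb C$, define

$$\vartheta(s)=\sum_{j\in\mathbb Z}(-1)^je^{-sj^2},\qquad G_s(z)=\sum_{k\in\mathbb Z+1/2}e^{-sk^2+2\pi kz}.$$

We use two forms of Jacobi's triple product identity [20, Ch. 21]:

$$\sum_{j\in\mathbb Z}(-1)^je^{-sj^2}w^j=\prod_{n\ge1}(1-e^{-2ns})(1-e^{-(2n-1)s}w)(1-e^{-(2n-1)s}w^{-1}), \tag{6}$$

$$G_s(z)=2e^{-s/4}\cosh(\pi z)\prod_{n\ge1}(1-e^{-2ns})(1+e^{-2ns+2\pi z})(1+e^{-2ns-2\pi z}). \tag{7}$$

Given $\lambda>0$, we set

$$\tau=\frac\pi\lambda,\qquad s=\pi\tau,\qquad \Theta(z)=e^{-\lambda z^2}G_s(z)=\sum_{k\in\mathbb Z+1/2}e^{-\lambda(z-k\tau)^2}. \tag{8}$$

The function $\Theta$ is entire, is positive on $\mathbb R$, and satisfies

$$\Theta(z+\tau)=\Theta(z),\qquad \Theta(z+i)=-e^{\lambda-2i\lambda z}\,\Theta(z). \tag{9}$$

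By (7), its zeros are simple and form the set $i/2+\tau\mathbb Z+i\mathbb Z$. Finally, Poisson summation gives

$$\sum_{j\in\mathbb Z}(-1)^je^{-\lambda(a-j\tau)^2}=\tau^{-1/2}\,G_\lambda(ia/\tau). \tag{10}$$

## III. THE HYPERBOLIC SECANT SOURCE

In this section, we first give the rate-distortion function together with the optimal test channel. We then compare it with the Shannon lower bound.

### A. Rate-Distortion Function

*Theorem 1 (hyperbolic secant):* Let $X$ have the density (5). The map

$$D(s)=\sigma^2\left(1-\frac{4s^2}{\pi^2}\,\frac{\vartheta'(s)}{\vartheta(s)}\right) \tag{11}$$

is an increasing bijection from $(0,\infty)$ onto $(0,\sigma^2)$, and

$$R(D(s))=\ln\vartheta(s)+s\,\frac{\vartheta'(s)}{\vartheta(s)}. \tag{12}$$

The optimal joint law is unique, and its slope is $\lambda=\pi^2/(4\sigma^2s)$. Under this law $X=\hat X+N$, with $\hat X$ and $N$ independent. The reconstruction lies on the lattice $\tau\mathbb Z$, where $\tau=2\sigma s/\pi$, and

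$$\Pr(\hat X=j\tau)\ \propto\ \sum_{m\ge0}(-1)^me^{-s(m+1/2)^2-(2m+1)s|j|}. \tag{13}$$

The density of $N$ is proportional to $1/G_s(x/2\sigma)$.

*Remark 1:* Every lattice point has positive probability at every distortion. As $D$ decreases, the lattice contracts continuously, and no point is created or split. This source therefore has none of the phase transitions described in [12].

The proof relies on the following lemma.

*Lemma 3:* With the notation (8), let $\nu=C/\Theta$, where $C>0$ makes $f(x)=\nu(x)e^{-\lambda x^2}=C/G_s(x)$ a probability density. For every $\alpha\in\mathbb C$ with $\cos(\alpha/2)\ne0$,

$$\int e^{\alpha x}f(x)\,dx=\frac{\sum_{j\in\mathbb Z}(-1)^je^{-sj^2+j\tau\alpha}}{\vartheta(s)\cos(\alpha/2)}. \tag{14}$$

Moreover, for every $a\in\mathbb R$,

$$F(a)=\int\nu(x)e^{-\lambda(x-a)^2}dx=\prod_{n\ge1}\left(1-\frac{\sin^2(\lambda a)}{\cosh^2(n\lambda)}\right). \tag{15}$$

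*Proof:* See Appendix C. ∎

*Proof of Theorem 1:* By scaling we may take $\sigma=1/2$. Then $p(x)=\operatorname{sech}(\pi x)$, its characteristic function is $\operatorname{sech}(\xi/2)$, and the parameters $\lambda,\tau,s$ are related as in (8).

*Achievability:* Let $V_n,V_n'$, $n\ge1$, be independent exponential variables, with $V_n$ and $V'_n$ of rate $(2n-1)\pi$. The series $\sum_n(V_n-V_n')$ has centered terms with summable variances, so it converges almost surely. Its characteristic function is

$$\prod_{n\ge1}\left(1+\frac{\xi^2}{(2n-1)^2\pi^2}\right)^{-1}=\operatorname{sech}(\xi/2).$$

We may therefore take $X$ to be this series. Put

$$M_n=\lfloor V_n/\tau\rfloor,\qquad M_n'=\lfloor V_n'/\tau\rfloor,\qquad \hat X=\tau\sum_{n\ge1}(M_n-M_n').$$

The variable $M_n$ is geometric with ratio $r_n=e^{-(2n-1)s}$. Since $\sum_n r_n<\infty$, the last sum has finitely many nonzero terms almost surely.

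By memorylessness, $M_n$ is independent of the remainder $V_n-\tau M_n$, and likewise for $M'_n$. The error $N=X-\hat X$ is a function of the remainders alone, so it is independent of $\hat X$. By (6),

$$E[e^{i\xi\hat X}]=\prod_{n\ge1}\frac{(1-r_n)^2}{(1-r_ne^{i\tau\xi})(1-r_ne^{-i\tau\xi})}=\frac{\vartheta(s)}{\sum_j(-1)^je^{-sj^2+ij\tau\xi}}. \tag{16}$$

Dividing $\operatorname{sech}(\xi/2)$ by (16) gives the right side of (14) at $\alpha=i\xi$. Hence $N$ has the density $f$.

*Converse:* Let $Q$ be the law of $\hat X$. The joint law of $(X,\hat X)$ is $f(x-a)\,dx\,Q(da)$. Since $Q$ is carried by $\tau\mathbb Z$ and $\nu$ has period $\tau$, this law has the form (4). Every factor in (15) lies in $(0,1]$, so $F\le1$. By Lemma 1, the pair minimizes (3).

*Evaluation:* Both $\hat X$ and $N$ are centered, so the distortion is $1/4-\operatorname{var}(\hat X)$. We have

$$\operatorname{var}(\hat X)\overset{(a)}{=}\frac{s^2}{\pi^2}\frac{\vartheta'(s)}{\vartheta(s)}\overset{(b)}{=}\frac1{2\pi^2}\sum_{n\ge1}\left(\frac{s}{\sinh((n-\frac12)s)}\right)^2,$$

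where $(a)$ comes from differentiating (16) twice at $\xi=0$, and $(b)$ from adding the variances $r_n/(1-r_n)^2$ of the geometric variables. The first expression proves (11). The second is continuous and strictly decreasing in $s$, with limits $1/4$ at $0$ and $0$ at $\infty$. Thus (11) is an increasing bijection.

The function $J$ is an infimum of affine functions of $\lambda$, so it is concave. The distortion of a minimizer is a supergradient of $J$. This distortion is continuous in $\lambda$, and hence $J'(\lambda)=D(\pi^2/\lambda)$. Also, $0\le J(\lambda)\le\lambda/4$. Integrating from $0$ gives

$$J(\lambda)=\lambda/4+\ln\vartheta(\pi^2/\lambda). \tag{17}$$

Subtracting $\lambda D$ from (17) yields (12). Uniqueness follows from Lemma 2 and the injectivity of (11).

It remains to find the weights. Put $c_j=e^{-sj^2}\Pr(\hat X=j\tau)$. The identity $p(x)=\sum_j\Pr(\hat X=j\tau)f(x-j\tau)$ reads

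$$G_s(x)=C\cosh(\pi x)\sum_{j\in\mathbb Z}c_je^{2\pi jx}.$$

Comparing coefficients gives $C(c_j+c_{j+1})=2e^{-s(j+1/2)^2}$. Since $c_j\to0$, we obtain $Cc_j=2\sum_{m\ge0}(-1)^me^{-s(j+m+1/2)^2}$. This is (13) for $j\ge0$, and symmetry covers $j<0$. ∎

### B. Gap to the Shannon Lower Bound

Problem (3) is equivalent to maximum-likelihood fitting of a Gaussian mixture; see, e.g., [7]. Theorem 1 thus also gives the exact distance from (5) to the set of Gaussian location mixtures with a given component variance.

*Corollary 1 (Gaussian mixtures):* For the density (5) and every $\lambda>0$,

$$\min_Q D_{KL}\Big(p\,\Big\|\,Q*\mathcal N\big(0,\tfrac1{2\lambda}\big)\Big)=\Delta(\lambda)\triangleq\ln\sum_{n\ge0}e^{-4\sigma^2\lambda n(n+1)}.$$

*Proof:* Take $\sigma=1/2$, for which $h(X)=\ln2$. The divergence equals $-E[\ln Z_Q(X)]-h(X)-\frac12\ln(\lambda/\pi)$. By Appendix B and Lemma 1, the minimum of the first term is $J(\lambda)$. Setting $a=0$ in (10) gives

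$$\vartheta(\pi^2/\lambda)=2\sqrt{\lambda/\pi}\;e^{-\lambda/4}\sum_{n\ge0}e^{-\lambda n(n+1)}.$$

Substituting this in (17) completes the proof. ∎

*Corollary 2 (asymptotics):* For the density (5), $R(D)>R_{\rm SLB}(D)$ at every distortion. Furthermore,

$$R(D)-R_{\rm SLB}(D)\sim e^{-4\sigma^2/D}\quad(D\to0),\qquad R(\sigma^2(1-\epsilon))\sim\frac{\pi^2\epsilon}{4\ln(1/\epsilon)}\quad(\epsilon\to0).$$

*Proof:* Take $\sigma=1/2$. We have $J(\lambda)=h(X)+\frac12\ln(\lambda/\pi)+\Delta(\lambda)$ and $R(D)=\max_\lambda[J(\lambda)-\lambda D]$. Without the term $\Delta$, the same maximum equals $R_{\rm SLB}(D)$ and is attained at $\lambda=1/(2D)$. Hence

$$0<\Delta(1/(2D))\le R(D)-R_{\rm SLB}(D)\le\Delta(\lambda_D),$$

where $\lambda_D$ is the slope of $D$. As $\lambda\to\infty$, we have $\Delta(\lambda)\sim e^{-2\lambda}$ and $J'(\lambda)=1/(2\lambda)+O(e^{-2\lambda})$. So $2\lambda_D=1/D+o(1)$, which proves the first limit. As $s\to\infty$, (11) and (12) give $\epsilon\sim8s^2e^{-s}/\pi^2$ and $R\sim2se^{-s}$, which proves the second. ∎

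*Example 1:* Table II evaluates Theorem 1 for $\sigma=1$. The Shannon lower bound is accurate at moderate rates. At low rates, $R(D)$ separates clearly from both this bound and the Gaussian upper bound.

| $s$ | $\tau$ | $D$ | $R_{\rm SLB}(D)$ | $R(D)$ | $\frac12\ln(1/D)$ |
|---|---|---|---|---|---|
| $2$ | 1.273 | 0.40487 | 0.41945 | 0.41950 | 0.4521 |
| $\pi$ | 2.000 | 0.62171 | 0.20500 | 0.20672 | 0.2376 |
| $5$ | 3.183 | 0.86160 | 0.04184 | 0.05473 | 0.0745 |

TABLE II. The hyperbolic secant source of unit variance (rates in nats).

## IV. SOURCES WITH AN ADDITIVE BACKWARD CHANNEL

Both the Gaussian solution and Theorem 1 have an error that is independent of the reconstruction. In this section, we show that no third source has this property. No smoothness, symmetry, or tail condition is assumed beyond finite variance.

*Theorem 2 (characterization):* Let $X$ have a density and finite variance $\sigma^2$.

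1. Suppose that $X$ is not hyperbolic secant. Then at all but countably many additive distortions $D$, the optimal error is $\mathcal N(0,D)$ and $R(D)=R_{\rm SLB}(D)$.
2. Every $D\in(0,\sigma^2)$ is additive if and only if $X$ is Gaussian or hyperbolic secant.

*Remark 2:* The exceptional set in part 1 can be infinite. Let $X$ have density $\operatorname{sech}(\pi x)$, and let $V$ be an independent, nonconstant, bounded integer variable. For $\tau=1/k$ with $k\ge1$ an integer, $\hat X+V$ lies in $\tau\mathbb Z$. By Lemma 1, $X+V=(\hat X+V)+N$ is then an optimal test channel with non-Gaussian error. The source $X+V$ is not hyperbolic secant, because the modulus of its characteristic function, multiplied by $\cosh(\xi/2)$, is periodic and nonconstant.

*Proof of Theorem 2:* Let $D$ be additive, with slope $\lambda$ and optimal reconstruction law $Q$. Write $Z_\lambda=Z_Q$ and $\nu_\lambda=p/Z_\lambda$. By Lemma 2, the conditional density of $N$ given $\hat X=a$ is $\nu_\lambda(a+x)e^{-\lambda x^2}$. Independence implies that $a-a'$ is an almost-everywhere period of $\nu_\lambda$ for $Q\times Q$-almost all $(a,a')$.

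Since $\nu_\lambda$ is locally integrable, its periods form a closed subgroup of $\mathbb R$. This subgroup is nontrivial, because $Q$ is not a point mass when $D<\sigma^2$. There are two cases.

- The subgroup is $\mathbb R$. Then $\nu_\lambda$ is constant, $N\sim\mathcal N(0,D)$, and $R(D)=h(X)-h(N)=R_{\rm SLB}(D)$.
- The subgroup is $\tau_\lambda\mathbb Z$ with $\tau_\lambda>0$. Then $Q$ is carried by a coset $b_\lambda+\tau_\lambda\mathbb Z$, and we call $\lambda$ a *lattice slope*.

Distinct distortions have distinct slopes. For part 1, it thus suffices to show that a source with uncountably many lattice slopes is hyperbolic secant.

For a lattice slope, put $\eta_\lambda=\pi/(\lambda\tau_\lambda)$. The function $Z_\lambda$ is a mixture of the terms $e^{-\lambda(z-b_\lambda-j\tau_\lambda)^2}$, $j\in\mathbb Z$. It is therefore entire, and termwise computation gives

$$|Z_\lambda(x+iy)|\le e^{\lambda y^2}Z_\lambda(x),\qquad Z_\lambda(z+i\eta_\lambda)=e^{\lambda\eta_\lambda^2-2i\lambda\eta_\lambda(z-b_\lambda)}Z_\lambda(z). \tag{18}$$

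Define the meromorphic function $\rho_\lambda(z)=Z_\lambda(z+\tau_\lambda)/Z_\lambda(z)$. By (18), it has period $i\eta_\lambda$. It is not constant, since $Z_\lambda$ is positive and integrable on $\mathbb R$. Periodicity of $\nu_\lambda$ gives

$$p(x+\tau_\lambda)=\rho_\lambda(x)\,p(x)\quad\text{a.e.} \tag{19}$$

For two lattice slopes $\lambda,\mu$, we can apply (19) in either order. This gives

$$\rho_\lambda(z+\tau_\mu)\,\rho_\mu(z)=\rho_\mu(z+\tau_\lambda)\,\rho_\lambda(z) \tag{20}$$

almost everywhere on $\{p>0\}$. That set has positive measure, so (20) holds identically on $\mathbb C$. The next three lemmas are proved in Appendices D, E, and F.

*Lemma 4 (common imaginary period):* If there are uncountably many lattice slopes, then there is an uncountable set $\Lambda$ of them on which $\eta_\lambda$ is constant.

By rescaling $X$, we may assume that this constant is $1$. Then $\tau_\lambda=\pi/\lambda$ for $\lambda\in\Lambda$, as in (8).

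*Lemma 5 (continuation):* If such a set $\Lambda$ exists, then $p$ agrees almost everywhere with a function that is meromorphic on $\mathbb C$.

*Lemma 6 (identification):* If such a set $\Lambda$ exists, then $p(x)=\operatorname{sech}(\pi(x-x_1))$ almost everywhere, for some $x_1\in\mathbb R$.

This proves part 1.

For part 2, sufficiency follows from the Gaussian solution and Theorem 1. Conversely, suppose that every distortion is additive and that $X$ is not hyperbolic secant. By part 1, there are distortions $D_k\uparrow\sigma^2$ with $X=\hat X_k+N_k$, where $N_k\sim\mathcal N(0,D_k)$ is independent of $\hat X_k$. Then $E[\hat X_k]=E[X]$ and $\operatorname{var}(\hat X_k)=\sigma^2-D_k\to0$. Letting $k\to\infty$ shows that $X$ is Gaussian. ∎

## V. CONCLUSION

We determined the quadratic rate-distortion function of the hyperbolic secant source at all distortions. Its optimal reconstruction lies on a lattice, and optimality is certified by a periodic dual variable. This gives an exact benchmark in the regime where the Shannon lower bound fails and the reconstruction is discrete. We also proved that, among sources with a density and finite variance, only this source and the Gaussian have an additive optimal backward channel at every distortion. The characterization does not rule out explicit solutions of a different form. In particular, it leaves the Laplacian and uniform sources unsolved.

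## APPENDIX A
## PROOF OF LEMMA 1

For any $Q$ and any $r$ with $Q([-r,r])>0$, we have

$$0\ge\ln Z_Q(x)\ge\ln Q([-r,r])-\lambda(|x|+r)^2.$$

So $\ln Z_Q(X)$ is integrable. Integrating (4) over $a$ shows that $p=\nu Z_Q$.

Let $P'$ be the law of any pair $(X,\hat X')$ with finite objective in (3), and let $Q'$ be the law of $\hat X'$. Put $M(dx,da)=\nu(x)e^{-\lambda(x-a)^2}dx\,Q'(da)$. Then

$$I(X;\hat X')+\lambda E[(X-\hat X')^2]+E[\ln Z_Q(X)]\overset{(a)}{=}\int\ln\frac{dP'}{dM}\,dP'\overset{(b)}{\ge}0,$$

where $(a)$ holds because $M$ has density $e^{-\lambda(x-a)^2}/Z_Q(x)$ with respect to $P_X\times Q'$, and $(b)$ holds because $M$ has total mass $\int F\,dQ'\le1$. For the pair (4) we have $P'=M$, so equality holds.

## APPENDIX B
## PROOF OF LEMMA 2

The function $R$ is finite, convex, and nonincreasing on $(0,\infty)$. It thus has a supporting line at $D$ with slope $-\lambda\le0$. If $\lambda=0$, then $R(D)=0$, so $\hat X$ is independent of $X$ and the distortion is at least $\sigma^2$. Hence $\lambda>0$. It follows that the pair minimizes (3) and has distortion exactly $D$.

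Replacing $\hat X$ by $E[X|\hat X]$ does not increase the mutual information. It strictly lowers the distortion unless the two variables coincide, so $E[X|\hat X]=\hat X$.

For any probability measure $Q'$, let

$$P^{Q'}(dx,da)=\frac{p(x)e^{-\lambda(x-a)^2}}{Z_{Q'}(x)}\,dx\,Q'(da).$$

Mutual information under this law is at most $D_{KL}(P^{Q'}\|P_X\times Q')$. Its objective in (3) is therefore at most $-E[\ln Z_{Q'}(X)]$. On the other hand, a law $P$ with reconstruction marginal $Q$ has objective

$$-E[\ln Z_Q(X)]+D_{KL}(P\|P^Q).$$

Consequently $J(\lambda)=\inf_{Q'}\{-E[\ln Z_{Q'}(X)]\}$. Moreover, a minimizer of (3) satisfies $P=P^Q$, with $Q$ attaining this infimum.

If $Q$ and $Q'$ both attain it, strict convexity of $-\ln$ gives $Z_Q=Z_{Q'}$ almost everywhere on $\{p>0\}$. Both functions are entire, so they coincide. Taking Fourier transforms gives $Q=Q'$.

## APPENDIX C
## PROOF OF LEMMA 3

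Let $\varphi(z)=e^{\alpha z}/G_s(z)=e^{\alpha z-\lambda z^2}/\Theta(z)$. It satisfies $\varphi(z+i)=-e^{i\alpha}\varphi(z)$. Its poles in the strip $0\le\operatorname{Im}z\le1$ are the points $j\tau+i/2$, $j\in\mathbb Z$. By periodicity of $\Theta$ and the relation $\lambda\tau=\pi$, the residue at $j\tau+i/2$ is

$$\frac{e^{\lambda/4+i\alpha/2}}{\Theta'(i/2)}\,(-1)^je^{-sj^2+j\tau\alpha}.$$

We integrate over the rectangle in this strip with vertical sides at $\operatorname{Re}z=\pm(m+\frac12)\tau$. On these sides $1/\Theta$ is bounded uniformly in $m$, so their contribution vanishes as $m\to\infty$. Therefore

$$(1+e^{i\alpha})\int_{\mathbb R}\varphi(x)\,dx=\frac{2\pi i\,e^{\lambda/4+i\alpha/2}}{\Theta'(i/2)}\sum_{j\in\mathbb Z}(-1)^je^{-sj^2+j\tau\alpha}.$$

We use $1+e^{i\alpha}=2e^{i\alpha/2}\cos(\alpha/2)$ and normalize by the case $\alpha=0$. This proves (14).

Next, for $\cos(\lambda a)\ne0$,

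$$F(a)=e^{-\lambda a^2}\int e^{2\lambda ax}f(x)\,dx\overset{(a)}{=}\frac{\sum_j(-1)^je^{-\lambda(a-j\tau)^2}}{\vartheta(s)\cos(\lambda a)}\overset{(b)}{=}\prod_{n\ge1}\frac{|1+e^{-2n\lambda+2i\lambda a}|^2}{(1+e^{-2n\lambda})^2},$$

where $(a)$ is (14), and $(b)$ uses (10), (7) with $\lambda$ in place of $s$, and $F(0)=1$. The $n$th factor equals $1-\sin^2(\lambda a)/\cosh^2(n\lambda)$. Continuity extends (15) to all $a$.

## APPENDIX D
## PROOF OF LEMMA 4

*Distinct real periods:* By (19), lattice slopes with the same $\tau_\lambda$ have the same function $\rho_\lambda$. A nonconstant meromorphic function has only countably many periods, and the pair $(\tau_\lambda,\eta_\lambda)$ determines $\lambda$. So each value of $\tau_\lambda$ belongs to at most countably many slopes. We may therefore choose an uncountable set $\Lambda_0$ of lattice slopes with distinct $\tau_\lambda$.

*Existence of a zero or pole:* Suppose that no $\rho_\lambda$, $\lambda\in\Lambda_0$, has a zero or a pole. By (18), $Z_\lambda$ has order at most two. Hadamard's factorization theorem then shows that $\rho_\lambda$ is the exponential of a polynomial. Since $\rho_\lambda$ is nonconstant with period $i\eta_\lambda$,

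$$\rho_\lambda(z)=c_\lambda e^{2\pi k_\lambda z/\eta_\lambda}=c_\lambda e^{2k_\lambda\lambda\tau_\lambda z}$$

for a nonzero integer $k_\lambda$. Now (20) gives $k_\lambda\lambda=k_\mu\mu$ for all $\lambda,\mu\in\Lambda_0$. This makes $\Lambda_0$ countable, a contradiction.

*Common imaginary period:* Fix $\lambda\in\Lambda_0$ for which the countable set $S$ of zeros and poles of $\rho_\lambda$ is nonempty, and fix $z_0\in S$. By (20), $\rho_\lambda(z+\tau_\mu)/\rho_\lambda(z)$ has period $i\eta_\mu$ for every $\mu\in\Lambda_0$. That is,

$$\rho_\lambda(z+\tau_\mu+i\eta_\mu)\,\rho_\lambda(z)=\rho_\lambda(z+\tau_\mu)\,\rho_\lambda(z+i\eta_\mu).$$

Discard the countably many $\mu$ for which $\operatorname{Re}z_0+\tau_\mu$ is the real part of a point of $S$. For each remaining $\mu$, comparing orders at $z=z_0$ shows that $z_0+i\eta_\mu\in S$. Thus $\eta_\mu$ takes only countably many values, and one of them is taken uncountably often.

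## APPENDIX E
## PROOF OF LEMMA 5

Since $\Lambda$ is uncountable, it contains $\lambda,\mu,\kappa$ such that $\tau_\lambda,\tau_\mu,\tau_\kappa$ are linearly independent over $\mathbb Q$. Write $\tau=\tau_\lambda$ and $\nu=\nu_\lambda$. By (19),

$$\nu(x+\tau_\mu)=K_\mu(x)\,\nu(x)\ \text{ a.e.},\qquad K_\mu(z)\triangleq\rho_\mu(z)\frac{Z_\lambda(z)}{Z_\lambda(z+\tau_\mu)}.$$

The function $K_\mu$ has period $\tau$ almost everywhere on $\{\nu>0\}$, and hence identically. By (18), $K_\mu(z+i)=e^{2i\lambda\tau_\mu}K_\mu(z)$. Its divisor is therefore a finitely supported integer function $k_\mu$ on the torus $\mathbb T=\mathbb C/(\tau\mathbb Z+i\mathbb Z)$. Define $K_\kappa$ and $k_\kappa$ in the same way.

*Solving for the divisor:* Shifting $\nu$ by $\tau_\mu$ and $\tau_\kappa$ in either order gives $K_\mu(z+\tau_\kappa)K_\kappa(z)=K_\kappa(z+\tau_\mu)K_\mu(z)$. Hence

$$k_\mu(z+\tau_\kappa)-k_\mu(z)=k_\kappa(z+\tau_\mu)-k_\kappa(z).$$

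Let $m(z)=\sum_{n\in\mathbb Z}k_\mu(z+n\tau_\mu)$. This sum is finite, because $\tau_\mu$ has infinite order in $\mathbb T$. Summing the last identity along the orbit $z+\tau_\mu\mathbb Z$ gives $m(z+\tau_\kappa)=m(z)$.

The function $m$ is nonzero on only finitely many such orbits. By linear independence, the points $z+n\tau_\kappa$, $n\in\mathbb Z$, lie in distinct orbits. Therefore $m\equiv0$. It follows that

$$A(z)=\sum_{n\ge1}k_\mu(z-n\tau_\mu)$$

has finite support in $\mathbb T$, and that $A(z+\tau_\mu)-A(z)=k_\mu(z)$.

*Removing the divisor:* With $\Theta$ as in (8), put

$$\Phi(z)=\prod_w\Theta(z-w+i/2)^{A(w)},$$

where $w$ runs over representatives of the support of $A$. Then $\Phi$ has period $\tau$ and divisor $A$. The function $L(z)=K_\mu(z)\Phi(z)/\Phi(z+\tau_\mu)$ is thus entire and zero-free. It has period $\tau$, and by (9) it is multiplied by a constant under $z\mapsto z+i$. So $L'/L$ is entire and doubly periodic, and is therefore constant. This gives $L(z)=ce^{2\pi i\ell z/\tau}$ with $c\neq0$ and $\ell\in\mathbb Z$.

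*The remaining factor:* The measurable function $u=\nu/\Phi$ on $\mathbb R/\tau\mathbb Z$ is finite almost everywhere, is nonzero on a set of positive measure, and satisfies

$$u(x+\tau_\mu)=ce^{2\pi i\ell x/\tau}u(x)\quad\text{a.e.}$$

The distribution of $|u|$ is thus invariant under multiplication by $|c|$, which forces $|c|=1$. The rotation by $\tau_\mu$ is ergodic, so $|u|$ is constant almost everywhere.

The Fourier coefficients of $u$ satisfy $u_ne^{2\pi in\tau_\mu/\tau}=c\,u_{n-\ell}$. They are square summable and not all zero, so $\ell=0$. Since $\tau_\mu/\tau$ is irrational, exactly one coefficient $u_n$ is then nonzero. We conclude that $p(x)=u_ne^{2\pi inx/\tau}\Phi(x)Z_\lambda(x)$ almost everywhere, and the right side is meromorphic.

## APPENDIX F
## PROOF OF LEMMA 6

By Lemma 5, we regard $p$ as meromorphic. For each $\mu\in\Lambda$, the function $p(z+\tau_\mu)/p(z)=\rho_\mu(z)$ has period $i$. Equivalently, $p(z+i)/p(z)$ has period $\tau_\mu$. It has uncountably many periods, so it is a constant $c$. Since $p$ is real on $\mathbb R$, we have $c^{-1}p(x)=p(x-i)=\bar c\,p(x)$. Thus we may write $c=-e^{i\alpha}$ with $\alpha$ real.

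Choose $\lambda\in\Lambda$ such that no two points among the zeros and poles of $p$ have real parts differing by a nonzero multiple of $\tau=\tau_\lambda$. This excludes only countably many slopes. Write $Z=Z_\lambda$, $\nu=\nu_\lambda$, and $b=b_\lambda$, and let $\Theta$ be as in (8).

*The dual variable:* The function $g=1/\nu=Z/p$ has period $\tau$. A pole $z$ of $g$ would make every point of $z+\tau\mathbb Z$ a zero of $p$, contrary to the choice of $\lambda$. So $g$ is entire. By (18),

$$g(z+i)=-e^{\lambda-2i\lambda(z-x_0)}g(z),\qquad x_0=b-\frac{\alpha}{2\lambda}.$$

Comparing with (9), we see that $g(z)/\Theta(z-x_0)$ is elliptic with at most one simple pole per period cell. Such a function is constant. Hence $\nu(z)$ is proportional to $1/\Theta(z-x_0)$.

*The source:* The poles of $p=Z\nu$ are now simple and lie in $x_0+i/2+\tau\mathbb Z+i\mathbb Z$. By the choice of $\lambda$, they lie in a single column $x_1+i/2+i\mathbb Z$ with $x_1\in x_0+\tau\mathbb Z$. Translate $X$ so that $x_1=0$. Then $\nu$ is proportional to $1/\Theta$, and

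$$b\equiv\frac\alpha{2\lambda}\pmod\tau. \tag{21}$$

The function $\psi(z)=p(z)\cosh(\pi z)$ is entire, and $\psi(z+i)=e^{i\alpha}\psi(z)$. It therefore has an expansion $\psi(z)=\sum_{k\in\mathbb Z}\psi_ke^{(\alpha+2\pi k)z}$, in which

$$\psi_ke^{(\alpha+2\pi k)x}=\int_0^1\psi(x+iy)\,e^{-i(\alpha+2\pi k)y}\,dy\quad\text{for all }x\in\mathbb R.$$

Let $|x|\to\infty$ along $\tau/2+\tau\mathbb Z$. On the corresponding segments $\nu$ is uniformly bounded, and (18) gives $|Z(x+iy)|\le e^\lambda Z(x)\to0$. The integral is therefore $o(e^{\pi|x|})$. This forces $\psi_k=0$ unless $|\alpha+2\pi k|<\pi$, which holds for at most one $k$.

Replace $\alpha$ by this value of $\alpha+2\pi k$. Since $2\pi/(2\lambda)=\tau$, the congruence (21) is preserved. We obtain that $p(x)$ is proportional to $e^{\alpha x}\operatorname{sech}(\pi x)$, with $|\alpha|<\pi$.

*The exponential factor:* The error has density $\nu(b+x)e^{-\lambda x^2}$, and by Lemma 2 its mean is zero. This says that $F'(b)=0$, where $F$ is the function in (15). Differentiating (15) gives

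$$\frac{F'(a)}{F(a)}=-\lambda\sin(2\lambda a)\sum_{n\ge1}\frac1{\cosh^2(n\lambda)-\sin^2(\lambda a)}.$$

The sum is positive, so $\sin(2\lambda b)=0$. By (21), this means $\sin\alpha=0$, and hence $\alpha=0$. Normalization gives $p(x)=\operatorname{sech}(\pi x)$.
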